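\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Majorization and random coverings of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huffer and Shepp proved that the probability that random arcs cover a circle is convex in each arc length and Schur-convex in the vector of lengths. We determine what becomes of both properties when $n$ random caps are thrown on the sphere $\Sp^d$. Convexity in each volume holds in every dimension, so that mean preserving spreads of the volumes always favor coverage. For $d\geq2$, Schur-convexity holds if and only if $n\leq d+1$. It holds for all $n$ and $d$ among caps of volume at least $1/2$, and no smaller constant works in all dimensions.\\

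\noindent\textbf{MSC class}: 60D05, 60E15, 52A22
\end{abstract}

\maketitle

\section*{Introduction}

Throw $n$ arcs independently and uniformly on a circle. Stevens \cite{Stevens} computed the probability that they cover it when their lengths are equal. Proschan conjectured that, for a given total length, unequal arcs do better, in the sense that the coverage probability is Schur-convex (see Section~3 of \cite{Arnold}). Siegel \cite{Siegel} conjectured a similar effect of variability for arcs of random length. Huffer and Shepp \cite{HS} proved that the coverage probability is Schur-convex and convex in each length. The second property gives the comparison of random lengths, which is developed in Huffer \cite{Huffer}.

The covering of $\Sp^d$ by random caps has been studied since Moran and Fazekas de St Groth \cite{MF} and Gilbert \cite{Gilbert}, but exact results are scarce. Wendel \cite{Wendel} solved the case of hemispheres. B\"urgisser, Cucker and Lotz \cite{BCL} obtained a formula for equal caps larger than a hemisphere and an upper bound for smaller ones. The conjectures of Proschan and Siegel were made for the circle. To our knowledge, neither question has been answered in any dimension $d\geq2$.

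This paper answers both, and the answers differ. Siegel's comparison holds in every dimension, for any closed target set and any multiplicity of covering. Proschan's holds for at most $d+1$ caps of arbitrary sizes, and for any number of caps that each contain a hemisphere. It fails for every $d\geq2$ and every $n\geq d+2$. With $d+2$ caps, it even fails for vectors of volumes that are all arbitrarily close to $1/2$ when $d$ is large. The positive results come from the contribution of one cap when the others are held fixed, which is a local utility in the sense of Machina \cite{Machina}. This function is always convex. In the two regimes above, its derivative admits a representation that allows us to compare two different caps.

Section~\ref{sec:local} introduces the local utility of a cap and Section~\ref{sec:risk} treats random volumes. Section~\ref{sec:transfers} computes the gradient of the coverage probability and proves Schur-convexity. Section~\ref{sec:failure} gives the counterexamples and completes the classification.

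\subsection*{Notation and basic definitions}

Let $d\geq1$ and $N=d+1$. The unit sphere $\Sp^d\subset\R^N$ carries the geodesic distance and the uniform probability measure $\sigma$, which we call volume. A cap of angular radius $a$ has volume
\[
u(a)=\frac1\kappa\int_0^a\sin^{d-1}r\,dr,\qquad\text{where }\kappa=\int_0^\pi\sin^{d-1}r\,dr.
\]
To $v\in(0,1)$ we associate the angle $a\in(0,\pi)$ such that $u(a)=1-v$, and we set
\[
t=\cos a,\qquad c=\sin a,\qquad y=\cot a,\qquad s=c^{d-1}.
\]
Both $t$ and $y$ increase with $v$ and vanish at $v=1/2$. The quantities associated with $v_j$ carry the index $j$, and $u_j=1-v_j$. The set
\[
C(\xi,v)=\{x\in\Sp^d:\ \xi\cdot x<t\}
\]
is the open cap of volume $v$ centered at $-\xi$. Its complement is the closed cap of radius $a$ centered at $\xi$. With $\xi_1,\dots,\xi_n$ independent and uniform on $\Sp^d$, the coverage probability is
\[
P(v_1,\dots,v_n)=\mathbb P\Big(\bigcup_{j=1}^nC(\xi_j,v_j)=\Sp^d\Big).
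\]

A vector $v$ majorizes $v'$ if $v'$ is obtained from $v$ by permutations and finitely many transfers that bring two coordinates closer while preserving their sum. A function is Schur-convex if its value at $v$ is then at least its value at $v'$. Symmetric convex functions are Schur-convex (see \cite{MOA}). For distributions on $(0,1)$, we write $F\precsim G$ if $\int\varphi\,dF\leq\int\varphi\,dG$ for all bounded nondecreasing convex $\varphi$. This holds in particular when $G$ is a mean preserving spread of $F$.

\section{Local utility of a cap}
\label{sec:local}

Once all caps but one have been placed, the last cap succeeds exactly when it contains the set left uncovered.

\begin{definition}[Local utility]
The local utility of a cap, relative to a closed set $K\subset\Sp^d$, is the function
$g_K(v)=\sigma\{\xi:\ K\subset C(\xi,v)\}$ on $(0,1)$.
\end{definition}

The following is a spherical form of the concavity property of parallel volumes due to Kneser \cite{Kneser} and Stach\'o \cite{Stacho}. We include a short proof.

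\begin{proposition}[Convexity of local utility]\label{prop:local}
For every closed set $K$, the function $g_K$ is nondecreasing and convex.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Monotonicity is clear, and $g_\emptyset=1$. For nonempty $K$ we have $1-g_K(v)=\sigma\{\xi:\operatorname{dist}(\xi,K)\leq a\}$. We show that this is a concave function of $u(a)=1-v$.

Suppose first that $K$ is finite. The Voronoi cell of $p\in K$ is star-shaped with respect to $p$. Let $r_p(e)$ be its radial function in the tangent direction $e$. Within this cell, the distance to $K$ is the distance to $p$. Polar coordinates around each $p$, with $e$ uniform, give
\[
\sigma\{\operatorname{dist}(\cdot,K)\leq a\}=\sum_{p\in K}\E\min\{u(a),u(r_p(e))\},
\]
which is concave in $u(a)$.

For general $K$, take increasing finite subsets with dense union. In the limit, $\sigma\{\operatorname{dist}(\cdot,K)<a\}$ is concave in $u(a)$. It is therefore continuous on $(0,\pi)$, and so equals $\sigma\{\operatorname{dist}(\cdot,K)\leq a\}$.
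\end{proof}

\section{Coverage and mean preserving spreads}
\label{sec:risk}

For a closed set $A\subset\Sp^d$ and an integer $k\geq1$, let $P_{A,k}(v_1,\dots,v_n)$ be the probability that every point of $A$ lies in at least $k$ of the caps. Thus $P=P_{\Sp^d,1}$.

\begin{theorem}[Convexity in each volume]\label{thm:convex}
In every dimension, $P_{A,k}$ is nondecreasing and convex in each of its arguments.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Condition on $\xi_2,\dots,\xi_n$. If some point of $A$ lies in fewer than $k-1$ of the corresponding caps, the conditional probability is zero for all $v_1$. Otherwise it equals $g_K(v_1)$, where $K$ is the closed set of points of $A$ that lie in at most $k-1$ of these caps. Apply Proposition~\ref{prop:local} and take expectations.
\end{proof}

Being bounded and separately convex, $P$ is locally Lipschitz on $(0,1)^n$. In particular, closed caps have the same coverage probability as open ones.

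Now let the volumes be drawn independently from a distribution $F$, independently of the centers, and write $\Phi(F)=\int P_{A,k}\,dF^{\otimes n}$. This functional is not linear in $F$. We compare its values through its local utility, using the interpolation argument of Machina \cite{Machina} and of Charpentier, Galichon and Henry \cite[Theorem~1]{CGH}.

\begin{corollary}[Siegel's comparison in every dimension]\label{cor:siegel}
If $F\precsim G$, then $\Phi(F)\leq\Phi(G)$. In particular, among distributions with a given mean, the degenerate one minimizes the probability of coverage.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:siegel}]
Let $F_\varepsilon=(1-\varepsilon)F+\varepsilon G$. Then $\Phi(F_\varepsilon)$ is a polynomial in $\varepsilon$ with derivative $\int U_\varepsilon\,d(G-F)$, where
\[
U_\varepsilon(v)=n\int P_{A,k}(v,\cdot)\,dF_\varepsilon^{\otimes(n-1)}.
\]
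By Theorem~\ref{thm:convex}, $U_\varepsilon$ is bounded, nondecreasing and convex. Hence the derivative is nonnegative.
\end{proof}

\section{Coverage and transfers of volume}
\label{sec:transfers}

A transfer changes two caps at once, so convexity in each volume does not determine its effect. We need to compare two partial derivatives of $P$. Throughout this section $n\geq2$ and
\[
\Omega=(0,1)^n\ \text{ if }n\leq N,\qquad\Omega=(1/2,1)^n\ \text{ if }n>N.
\]

\subsection{The marginal value of a cap}

For $2\leq m\leq N$, let $e_1,\dots,e_m$ be independent and uniform on the unit sphere of $\R^{m-1}$. Let $\Delta_j=|\det(e_k:k\neq j)|$, and let $\mathcal O$ be the event that the origin is interior to the convex hull of the $e_j$. Almost surely, all $\Delta_j$ are positive and the $e_j$ satisfy only one linear relation, up to scale. On $\mathcal O$, this relation is $\sum_j\Delta_je_j=0$. With positive constants $K_m$ to be chosen, define
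\begin{equation}\label{eq:psi}
\psi_m(y_1,\dots,y_m)=K_m\,\E\Big[1_{\mathcal O}\Big(\sum_{j=1}^m\Delta_jy_j\Big)_+^{N+1-m}\Big].
\end{equation}
Set $\psi_m=0$ for $m=1$ and for $m>N$. The exponent in \eqref{eq:psi} is at least one. Hence $\psi_m$ is symmetric, nondecreasing and convex, and all its second partial derivatives are nonnegative distributions.

The proof of the next formula sorts configurations by their active constraints and then changes variables in the manner of Blaschke and Petkantschin. A decomposition of this kind is used for equal caps in \cite{BCL}.

\begin{proposition}[Gradient of the coverage probability]\label{prop:gradient}
There are constants $K_m>0$, depending only on $d$ and $m$, such that almost everywhere on $\Omega$,
\begin{equation}\label{eq:gradient}
\frac{\partial P}{\partial v_i}=\sum_{T\ni i}\ \prod_{j\in T\setminus\{i\}}s_j\ \prod_{j\notin T}u_j\ \cdot\frac{\partial}{\partial y_i}\psi_{|T|}(y_T).
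\end{equation}
Here $T$ ranges over subsets of $\{1,\dots,n\}$ and $y_T=(y_j)_{j\in T}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
We use $t=(t_1,\dots,t_n)$ as coordinates on $\Omega$. We may assume that any family of at most $N$ of the $\xi_j$ is linearly independent.

\emph{Step 1: reduction to a convex set.}
The sphere fails to be covered exactly when the system $\xi_j\cdot x\geq t_j$, $j=1,\dots,n$, has a solution on $\Sp^d$. On $\Omega$, this is equivalent to having a solution $x$ in the closed unit ball $\mathbb B$. Indeed, if $n\leq N$, choose $z$ with $\xi_j\cdot z=1$ for all $j$, and move from $x$ in the direction $z$ until the sphere is reached. If $n>N$, all $t_j$ are positive, so $x\neq0$ and $x/|x|$ is a solution. Therefore
\[
1-P=\mathbb P(t\in\mathcal K),\qquad\mathcal K=\{(\xi_j\cdot x)_{j\leq n}:\ x\in\mathbb B\}-\R_+^n.
\]
The random set $\mathcal K$ is closed and convex with nonempty interior. Let $\nu$ be its outer unit normal. For a smooth function $\varphi$ with compact support in $\Omega$, the divergence theorem gives
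\begin{equation}\label{eq:green}
\int\varphi\,\frac{\partial P}{\partial t_i}\,dt=\E\int_{\partial\mathcal K}\varphi\,\nu_i\,d\mathcal H^{n-1}.
\end{equation}

\emph{Step 2: the boundary of $\mathcal K$.}
The support function of $\mathcal K$ is $|\sum_j\lambda_j\xi_j|$ for $\lambda\in\R_+^n$, and is infinite elsewhere. Let $t\in\partial\mathcal K\cap\Omega$, let $\lambda\neq0$ be an outer normal at $t$, and let $T$ be the support of $\lambda$. The vector $\omega=\sum_j\lambda_j\xi_j$ is nonzero. This follows from linear independence if $n\leq N$, and from $|\omega|=\lambda\cdot t>0$ if $n>N$. Normalize $\lambda$ so that $|\omega|=1$.

Choose $x\in\mathbb B$ with $t_j\leq\xi_j\cdot x$ for all $j$. Then $1=\lambda\cdot t\leq\omega\cdot x$. This forces $x=\omega$ and
\begin{equation}\label{eq:piece}
t_j=\xi_j\cdot\omega\quad(j\in T),\qquad t_j\leq\xi_j\cdot\omega\quad(j\notin T).
\end{equation}
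Conversely, if a unit vector $\omega$ is a positive combination of $(\xi_j)_{j\in T}$ and \eqref{eq:piece} holds, then $t\in\partial\mathcal K$ and the coefficients of this combination form an outer normal at $t$.

Almost every boundary point has a unique normal direction. At such a point, Carath\'eodory's theorem for cones and the converse just stated show that $(\xi_j)_{j\in T}$ is linearly independent. The case $|T|=1$ gives $t_j=1$, which is excluded from $\Omega$. So, up to a null set, $\partial\mathcal K\cap\Omega$ is the disjoint union of the pieces \eqref{eq:piece} with $2\leq|T|\leq N$.

Fix such a $T$ and put $m=|T|$. Let $L$ be the span of $(\xi_j)_{j\in T}$, and let $J$ be the $m$-dimensional volume of the parallelepiped they generate. The map $M:\omega\mapsto(\xi_j\cdot\omega)_{j\in T}$ from $L$ to $\R^T$ has Jacobian $J$, and $M^{\top}\lambda=\omega$. The piece indexed by $T$ lies in the cylinder over the ellipsoid $M(\Sp^d\cap L)$. On it, therefore,
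\[
\nu\,d\mathcal H^{n-1}=J\,\lambda\,d\omega\prod_{j\notin T}dt_j,
\]
where $d\omega$ is surface measure on $\Sp^d\cap L$. For $j\notin T$, the inequality in \eqref{eq:piece} has probability $u_j$, independently of the rest. Hence only sets $T\ni i$ contribute to \eqref{eq:green}, and the contribution of $T$ is
\begin{equation}\label{eq:contribution}
\int\Big(\E\int_{\Sp^d\cap L}1_{\{\lambda_T>0\}}\,\lambda_i\,J\,\varphi(M\omega,t_{T^c})\,d\omega\Big)\prod_{j\notin T}u_j\,dt_j.
\end{equation}

\emph{Step 3: change of variables.}
The inner integral in \eqref{eq:contribution} is a rotation invariant function of $(\xi_j)_{j\in T}$. The expectation of such a function equals, up to a positive factor depending only on $N$ and $m$, its expectation for independent uniform unit vectors of $\R^m$, weighted by $J^{N-m}$. This is the linear Blaschke--Petkantschin formula \cite[Theorem~7.2.1]{SW} written in polar coordinates.

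After this replacement $L=\R^m$, and by rotation invariance we may fix $\omega$ to be the last basis vector. Write $\xi_j=(c_je_j,t_j)$ for $j\in T$. The $t_j$ and the $e_j$ are independent, $t_j$ has density proportional to $c_j^{m-3}$, and $e_j$ is uniform on the unit sphere of $\R^{m-1}$. The equation $\omega=\sum_j\lambda_j\xi_j$ becomes
\[
\sum_{j\in T}\lambda_jc_je_j=0,\qquad\sum_{j\in T}\lambda_jc_jy_j=1.
\]
So $\lambda_T>0$ exactly when $\mathcal O$ holds and $\Delta\cdot y_T>0$. In that case
\[
\lambda_j=\frac{\Delta_j}{c_j\,\Delta\cdot y_T},\qquad J=(\Delta\cdot y_T)\prod_{j\in T}c_j,
\]
where the second equality follows by expanding the determinant along the last coordinate. The total weight is then
\[
\lambda_i\,J^{N-m+1}\prod_{j\in T}c_j^{m-3}=c_i^{-1}\,\Delta_i\,(\Delta\cdot y_T)^{N-m}\prod_{j\in T}s_j.
\]
Integrating over the $e_j$, we find that the contribution of $T$ to $\partial P/\partial t_i$ is a positive constant times
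\[
c_i^{-1}\prod_{j\in T}s_j\prod_{j\notin T}u_j\cdot\E\big[1_{\mathcal O}\,1_{\{\Delta\cdot y_T>0\}}\,\Delta_i\,(\Delta\cdot y_T)^{N-m}\big].
\]
The expectation is proportional to $\partial\psi_m/\partial y_i$. Since $dv_i/dt_i=\kappa^{-1}c_i^{-1}s_i$, formula \eqref{eq:gradient} follows.
\end{proof}

\begin{remark}
Two caps cover the sphere when $\operatorname{dist}(\xi_1,\xi_2)>a_1+a_2$. Differentiating the probability of this event gives $\partial P/\partial v_1=s_2\,(y_1+y_2)^{d-1}1_{\{y_1+y_2>0\}}$, in agreement with \eqref{eq:gradient}.
\end{remark}

\subsection{Schur-convexity}

We can now prove the positive half of the answer to Proschan's question.

\begin{theorem}[Unequal caps cover better]\label{thm:schur}
Let $d\geq1$.
\begin{itemize}
\item[(a)] If $n\leq d+1$, then $P$ is Schur-convex on $(0,1)^n$.
\item[(b)] For every $n$, $P$ is Schur-convex on $[1/2,1)^n$.
\end{itemize}
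\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Write $D_i=\partial P/\partial v_i$. The function $P$ is symmetric and locally Lipschitz on $(0,1)^n$. It therefore suffices to show that $D_1\geq D_2$ almost everywhere on $\Omega\cap\{v_1>v_2\}$.

For $I\subset\{3,\dots,n\}$, let $W_I=\prod_{j\in I}s_j\prod_{j\geq3,\,j\notin I}u_j$. Suppressing the dependence on $y_3,\dots,y_n$, define
\[
\alpha(y)=\sum_IW_I\,\frac{\partial}{\partial y}\psi_{|I|+1}(y,y_I),\qquad
\Psi(y_1,y_2)=\sum_IW_I\,\psi_{|I|+2}(y_1,y_2,y_I),
\]
with right derivatives in the first sum. Let $B_i=\partial\Psi/\partial y_i$. Proposition~\ref{prop:gradient} reads
\begin{equation}\label{eq:two}
D_1=u_2\,\alpha(y_1)+s_2B_1,\qquad D_2=u_1\,\alpha(y_2)+s_1B_2.
\end{equation}
The function $\alpha$ is nonnegative and nondecreasing. The function $\Psi$ is symmetric, nondecreasing and convex, so $B_1\geq B_2\geq0$ almost everywhere on $\{y_1>y_2\}$. Since $u_2>u_1$ on this set,
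\begin{equation}\label{eq:difference}
D_1-D_2\geq u_2\big(\alpha(y_1)-\alpha(y_2)\big)-(s_1-s_2)B_2.
\end{equation}

Suppose first that $y_1+y_2\geq0$. Then $|y_2|\leq y_1$. As $s=(1+y^2)^{-(d-1)/2}$, we have $s_1\leq s_2$, and the right side of \eqref{eq:difference} is nonnegative. This proves (b).

It remains to treat $y_1+y_2<0$ when $n\leq N$. Now the last term of \eqref{eq:difference} has the wrong sign, and we need a lower bound on $\alpha(y_1)-\alpha(y_2)$. It comes from the equality of the mixed derivatives of $P$. Put $f=dv/dy=\kappa^{-1}(1+y^2)^{-(d+1)/2}$. Then
\[
\frac{d(1-v)}{dy}=-f,\qquad s=\kappa(1+y^2)f,\qquad\frac{ds}{dy}=-(d-1)\kappa\,yf.
\]
Differentiate $\partial P/\partial y_1=f_1D_1$ with respect to $y_2$ in the sense of distributions. By \eqref{eq:two},
\[
\frac1{f_1f_2}\,\frac{\partial^2P}{\partial y_1\partial y_2}
=-\alpha(y_1)-(d-1)\kappa\,y_2B_1+\kappa(1+y_2^2)\frac{\partial^2\Psi}{\partial y_1\partial y_2}.
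\]
The same equation holds with the indices $1$ and $2$ exchanged. Subtracting the two gives
\begin{equation}\label{eq:mixed}
\alpha(y_1)-\alpha(y_2)=(d-1)\kappa\,(y_1B_2-y_2B_1)+\kappa\,(y_2^2-y_1^2)\frac{\partial^2\Psi}{\partial y_1\partial y_2}.
\end{equation}
The region under consideration is the open set $\{y_2<-|y_1|\}$. There, the last term of \eqref{eq:mixed} is a nonnegative distribution, and $-y_2B_1\geq-y_2B_2$. Hence, almost everywhere in this region,
\[
\alpha(y_1)-\alpha(y_2)\geq(d-1)\kappa\,(y_1-y_2)B_2.
\]
Moreover $u_2>1/2$, because $y_2<0$.

Finally, $|ds/dy|=(d-1)|\cos a|\sin^da$. For $a\leq\pi/2$,
\[
\cos a\,\sin^da\leq\Big(\frac\pi2-a\Big)\sin^{d-1}a\leq\int_a^{\pi/2}\sin^{d-1}r\,dr\leq\frac\kappa2,
\]
and the case $a\geq\pi/2$ is symmetric. Thus $s_1-s_2\leq\frac12(d-1)\kappa\,(y_1-y_2)$. Together, these bounds make the right side of \eqref{eq:difference} nonnegative, which proves (a).
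\end{proof}

\section{Failure of Schur-convexity}
\label{sec:failure}

With $d+2$ caps, each smaller than a hemisphere, a new kind of covering appears: the bounding hyperplanes may enclose a simplex inside the ball. We show that unequal caps can be unable to do this when equal caps of the same total volume can.

Call $\{x\in\Sp^d:\theta\cdot x>h\}$, where $|\theta|=1$, a cap of height $h$. Its volume is
\[
q(h)=\frac1\kappa\int_h^1(1-r^2)^{(d-2)/2}\,dr.
\]
The facets of a regular simplex inscribed in $\Sp^d$ are at distance $1/(d+1)$ from the origin. We set
\[
v_d^\ast=q\Big(\frac1{d+1}\Big).
\]
Caps of volume greater than $v_d^\ast$ centered at the $d+2$ facet normals cover the sphere, and still do so after a small displacement. Hence
\begin{equation}\label{eq:positive}
P(v,\dots,v)>0\qquad\text{for }n=d+2\text{ and }v>v_d^\ast.
\end{equation}
Note that $v_2^\ast=1/3$ and that $1/2-v_d^\ast\sim(2\pi d)^{-1/2}$ as $d\to\infty$.

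The next inequality is an unbalanced version of the classical comparison between the circumradius and the inradius of a simplex (see \cite{KT}), which corresponds to $b=h$.

\begin{proposition}[Covering by $d+2$ caps]\label{prop:simplex}
Let $b,h\in(0,1)$. If one cap of height $b$ and $d+1$ caps of height $h$ cover $\Sp^d$, then
\[
h\leq\eta(b):=\Big(1+d^2\,\frac{1+b}{1-b}\Big)^{-1/2}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:simplex}]
Let $\theta_0,\dots,\theta_N$ be the centers, with heights $h_0=b$ and $h_1=\dots=h_N=h$. The polyhedron $\{z:\theta_j\cdot z\leq h_j\text{ for all }j\}$ has the origin in its interior and misses the sphere. It is therefore a simplex inside the ball. Label its vertices $p_0,\dots,p_N$ so that $\theta_i\cdot p_j=h_i$ for $i\neq j$. Write $0=\sum_j\lambda_jp_j$ with positive weights of sum one. Taking the scalar product with $\theta_j$ gives $\theta_j\cdot p_j=h_j-h_j/\lambda_j$.

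Put $r=\lambda_0/(1-\lambda_0)$ and $\mu_j=(1+r)\lambda_j$ for $j\geq1$, so that the $\mu_j$ sum to one. Define
\[
\bar p=\sum_{j\geq1}\mu_jp_j=-rp_0,\qquad\bar\theta=\sum_{j\geq1}\mu_j\theta_j.
\]
From $\theta_0\cdot\bar p=b$ we get $r\geq|\bar p|\geq b$. From $\bar\theta\cdot p_0=h$ we get $|\bar\theta|\geq h$. Furthermore,
\[
\sum_{j\geq1}\mu_j(\theta_j-\bar\theta)\cdot(p_j-\bar p)=h-Nh(1+r)+rh=-d\,h(1+r).
\]
The Cauchy--Schwarz inequality now yields
\[
d^2h^2(1+b)^2\leq d^2h^2(1+r)^2\leq(1-|\bar\theta|^2)(1-|\bar p|^2)\leq(1-h^2)(1-b^2),
\]
which rearranges to $h\leq\eta(b)$.
\end{proof}

\begin{theorem}[Equal caps may cover better]\label{thm:failure}
Let $d\geq2$.
\begin{itemize}
\item[(a)] For $n=d+2$, every neighborhood of $(v_d^\ast,\dots,v_d^\ast)$ contains a vector $v$, with mean coordinate $\bar v$, such that $P(v)=0<P(\bar v,\dots,\bar v)$.
\item[(b)] For every $n\geq d+2$, $P$ is not Schur-convex on $(0,1)^n$.
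\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
(a) Let $b_0=1/(d+1)$, so that $\eta(b_0)=b_0$. Consider the total volume
\[
V(b)=q(b)+(d+1)\,q(\eta(b)).
\]
We have
\[
\eta'=-\frac{d^2\eta^3}{(1-b)^2},\qquad1-\eta^2=d^2\eta^2\,\frac{1+b}{1-b}.
\]
These give $\kappa V'(b)=(1-b^2)^{(d-2)/2}(\rho(b)-1)$, where
\[
\rho(b)=(d+1)\,d^{\,d}\,(1-b)^{-(d-1)/2}\big(d^2+1+(d^2-1)b\big)^{-(d+1)/2}.
\]
At $b_0$, the two affine factors equal $d/(d+1)$ and $d(d+1)$. Hence $\rho(b_0)=1$ and
\[
(\log\rho)'(b_0)=\frac{d^2-1}{2d}-\frac{d^2-1}{2d}=0.
\]
For $d\geq2$, $\log\rho$ is strictly convex. So $\rho>1$ on $(b_0,1)$, and $V(b)>V(b_0)=(d+2)v_d^\ast$ on that interval.

Fix $b\in(b_0,1)$, and take $h>\eta(b)$ so close to $\eta(b)$ that $q(b)+(d+1)q(h)>(d+2)v_d^\ast$. Let $v=(q(b),q(h),\dots,q(h))$. Then $P(v)=0$ by Proposition~\ref{prop:simplex}, whereas $P(\bar v,\dots,\bar v)>0$ by \eqref{eq:positive}. Choosing $b$ near $b_0$ and $h$ near $\eta(b)$ places $v$ in any prescribed neighborhood.

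(b) Keep this vector $v$. The inequality $h>\eta(b)$ is strict, so there is $\delta>0$ such that the $d+2$ caps still cannot cover after their radii are increased by $\delta$. In every position, the original caps therefore miss an open cap of radius $\delta$. Append $n-d-2$ caps of volume $\varepsilon$, with $(n-d-2)\varepsilon<u(\delta)$. Then
\[
P(v,\varepsilon,\dots,\varepsilon)=0<P(\bar v,\dots,\bar v,\varepsilon,\dots,\varepsilon),
\]
although the first vector majorizes the second.
\end{proof}

\begin{remark}
On $\Sp^2$, four caps of volume $0.34$ cover with positive probability. Caps of volumes $0.45$, $0.45$, $0.45$ and $0.01$ have the same total and never cover. On the circle $\rho\equiv1$, so the construction gives no counterexample, as the theorem of Huffer and Shepp requires.
\end{remark}

Theorems~\ref{thm:schur} and~\ref{thm:failure}, together with \cite{HS} for $d=1$ and the fact that $v_d^\ast\to1/2$, give the following classification.

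\begin{corollary}[Proschan's question in every dimension]
The probability that $n$ random caps cover $\Sp^d$ is Schur-convex on $(0,1)^n$ if and only if $d=1$ or $n\leq d+1$. For $\beta\in(0,1)$, it is Schur-convex on $[\beta,1)^n$ for all $d$ and $n$ if and only if $\beta\geq1/2$.
\end{corollary}

\section*{Conclusion}

Two ways of making caps unequal have the same effect on the circle and different effects in higher dimensions. Spreading the distribution of independent volumes always favors coverage, because the local utility of a cap is convex. Spreading a fixed vector of volumes favors coverage for at most $d+1$ caps and for caps that contain a hemisphere. For $d\geq2$ it can make coverage impossible as soon as there are $d+2$ caps. For a fixed $d\geq2$, the least $\beta$ such that Schur-convexity holds on $[\beta,1)^n$ for all $n$ lies between $v_d^\ast$ and $1/2$. We have not determined its exact value.

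\end{document}
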